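\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Futaki invariants of toric manifolds]{Futaki invariants of toric manifolds and cohomological complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14M25, 32Q15; Secondary 57S12, 52B20}

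\keywords{Toric manifold, strong Calabi dream manifold, Futaki invariant, Bott tower, twist number, cohomological complexity, mass linear function}


\begin{abstract}
A compact K\"ahler manifold is a strong Calabi dream manifold if each of its K\"ahler classes contains a metric of constant scalar curvature. We solve the classification problem for such manifolds in the toric case: they are exactly the products of projective spaces. This was known for surfaces and for Bott manifolds. For the proof we compare the dimension of the span of the Futaki invariants with a complexity read off from the relations of the cohomology ring. The two numbers agree if $c_1^n\ne0$, for generalized Bott manifolds, and in dimension at most three. For a Bott manifold they count the holomorphically nontrivial stages of the tower. The classification also extends to toric orbifolds and to cone angles.
\end{abstract}

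\maketitle
\tableofcontents

\section{Introduction}
A compact K\"ahler manifold is said to be a \emph{strong Calabi dream manifold} if every K\"ahler class on it contains a metric of constant scalar curvature, or a \emph{cscK metric} for short. The name was given by Martinez-Garcia \cite{MG} after the Calabi dream manifolds of Chen and Cheng \cite{CC}, for which one asks only for an extremal metric in each class. The problem of classifying strong Calabi dream manifolds in arbitrary dimension was taken up by Ono, Sano and Yotsutani \cite{OSY}.

Since all Calabi--Yau manifolds and all flag manifolds are examples, an explicit list can be expected only within a smaller family. We consider \emph{toric manifolds}, by which we mean smooth projective toric varieties. A product of projective spaces is clearly a strong Calabi dream manifold, and the question is whether there is any other toric one.

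Two cases have been settled so far. Martinez-Garcia \cite[Corollary 1.7]{MG} showed that $\CP^2$ and $\CP^1\times\CP^1$ are the only rational strong Calabi dream surfaces. Ono, Sano and Yotsutani \cite[Theorem 1.1]{OSY} showed that an $n$-stage Bott manifold whose Futaki invariant vanishes in every K\"ahler class is isomorphic to $(\CP^1)^n$. Fujita and Yotsutani reached the same conclusion from slope semistability, see \cite[Theorem 1.3]{OSY}. The proof in \cite{OSY} applies the Brunn--Minkowski inequality to the fibration of a Bott manifold over $\CP^1$. A general toric manifold has no fibration to which such an argument could be applied.

In this article we answer the question for all toric manifolds. We prove in Theorem~\ref{theorem:main} that \emph{a toric manifold whose Futaki invariant vanishes on a nonempty open set of K\"ahler classes is isomorphic to a product of projective spaces}. Hence on any other toric manifold the classes of cscK metrics lie in a real algebraic hypersurface.

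Some of our results resemble a theorem of Choi and Suh \cite{CS}. They proved that the twist number of a Bott tower, which is the number of its topologically nontrivial stages, is equal to its cohomological complexity, which is the number of twisted relations of the cohomology ring that no change of generators can untwist. Thus a geometric amount of twisting is computed by comparing coefficients in the relations of a ring. The twist number has already been used in K\"ahler geometry in \cite{BCT}.

We make a similar comparison for an arbitrary toric manifold $M$ of complex dimension $n$. On the geometric side we take the \emph{Futaki rank} $f(M)$, the dimension of the space spanned by the Futaki invariants of all K\"ahler classes, restricted to the torus. On the cohomological side we twist the relations of $H^\ast(M)$ by a square-zero class, and count the independent twists which no change of generators removes. We call this number the \emph{toric cohomological complexity} $\tau(M)$. Theorem~\ref{theorem:rank=complexity} says that $f(M)=\tau(M)$ if $c_1(M)^n\neq0$. The main point of the paper is Lemma~\ref{lemma:degree}, which shows that $f(M)=0$ forces $c_1(M)^n\ne0$. Therefore $f(M)=0$ implies $\tau(M)=0$, and then $M$ is a product.

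The twists which can be removed correspond, by a theorem of McDuff \cite[Theorem 1.14]{McD}, to the \emph{mass linear functions} of McDuff and Tolman \cite{MT1}. Two of our ingredients are known in that language. The Futaki invariant of a mass linear function vanishes \cite[Theorem 1.17]{McD}, and a smooth polytope on which every linear function is mass linear is a product of simplices \cite[Theorem 1.20]{MT1}. We include short proofs in the forms that we need. The equality $f(M)=\tau(M)$ is the converse of the first statement. Vi\~na \cite{Vi1,Vi2} proved this converse for several families and under additional hypotheses on the polytope. The coefficient comparison also answers a question of McDuff and Tolman, see Corollary~\ref{corollary:equivalent facets}.

In Section~\ref{section:Bott} we prove $f(M)=\tau(M)$ with no assumption on $c_1(M)^n$ for generalized Bott manifolds and in dimension at most three. For a Bott manifold, $f(M)$ turns out to be the number of holomorphically nontrivial stages; the theorem of \cite{OSY} is the case where this number is zero. We do not know whether $f(M)=\tau(M)$ holds for every toric manifold with $c_1(M)^n=0$. The classification does not depend on this.

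The key lemmas do not use the smoothness of $M$. In Section~\ref{section:orbifolds} we apply them to toric orbifolds and to cone angles along the invariant divisors.

\section{The barycenter of a labelled polytope}

Let $\ft$ be a real vector space of dimension $n\geq1$, and let $v_1,\ldots,v_m\in\ft$. For $\kappa=(\kappa_1,\ldots,\kappa_m)\in\R^m$ we put
$$
\ell_i(x)=\langle x,v_i\rangle+\kappa_i,\qquad
P(\kappa)=\{x\in\ft^\ast\mid \ell_i(x)\ge0\text{ for all }i\}.
$$
We assume that for some $\kappa$ the set $P=P(\kappa)$ is a simple $n$-dimensional polytope with $m$ facets $F_i=P\cap\{\ell_i=0\}$. The polytope together with the vectors $v_i$ is called a \emph{labelled polytope}. Its \emph{chamber} $\cC\subset\R^m$ is the open convex cone of those $\kappa$ for which $P(\kappa)$ has the same normal fan.

For $S\subset\{1,\ldots,m\}$ we write $F_S=\bigcap_{i\in S}F_i$. We also write
$$
\partial_i=\frac{\partial}{\partial\kappa_i},\qquad
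\partial_S=\prod_{i\in S}\partial_i,\qquad
\delta=\partial_1+\cdots+\partial_m .
$$
Thus $\delta$ is the derivative in the direction $\one=(1,\ldots,1)$.

Fix a Lebesgue measure $dx$ on $\ft^\ast$, and let $d\mu_S$ be the measure on $F_S$ obtained by dividing $dx$ by $\bigwedge_{i\in S}d\ell_i$. If $\varphi$ is a homogeneous polynomial of degree $k$ on $\ft^\ast$, then $\int_{P(\kappa)}\varphi\,dx$ is given on $\cC$ by a homogeneous polynomial of degree $n+k$ in $\kappa$, and
\begin{equation}\label{eqn:faces}
\partial_S\int_{P(\kappa)}\varphi\,dx=\int_{F_S}\varphi\,d\mu_S ,
\end{equation}
where the right hand side is zero if $F_S=\emptyset$. These facts are standard, see \cite{Ti} and \cite[Section 4]{McD}.

We regard $H\in\ft$ as a linear function on $\ft^\ast$. Let $b=b(\kappa)$ be the barycenter of $P(\kappa)$, and put
$$
V=\int_{P(\kappa)}dx,\qquad W_H=\int_{P(\kappa)}H\,dx,\qquad
h_H=\langle b,H\rangle=\frac{W_H}{V},
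$$
$$
d_i=\ell_i(b),\qquad U_i=\int_{P(\kappa)}\ell_i\,dx=d_iV=\kappa_iV+W_{v_i}.
$$
We consider $V$, $W_H$, $U_i$ as polynomials and $b$, $h_H$, $d_i$ as rational functions on $\R^m$. Translation of $P(\kappa)$ by $y\in\ft^\ast$ replaces $\kappa_i$ by $\kappa_i-\langle y,v_i\rangle$. It adds $y$ to $b$, and does not change $V$, $d_i$ and $U_i$. In particular
\begin{equation}\label{eqn:translation}
\sum_{i=1}^m(\partial_iV)\,v_i=0,\qquad \sum_{i=1}^m(\partial_iU_j)\,v_i=0 .
\end{equation}

The \emph{Futaki invariant} of the labelled polytope $P(\kappa)$ is the linear form on $\ft$ defined by
\begin{equation}\label{eqn:Futaki}
\Fut_\kappa(H)=\sum_{i=1}^m\int_{F_i}H\,d\mu_i-\frac{\sum_{i=1}^m\mu_i(F_i)}{V}\int_{P(\kappa)}H\,dx .
\end{equation}
It measures the difference between the barycenters of the boundary and of the polytope, compare \cite{Sh,McD,Vi2}. We use this description in the following form.

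\begin{lemma}\label{lemma:Futaki}
We have $\Fut_\kappa(H)=V\,\delta h_H$. In particular, if $\Fut_\kappa(H)=0$ for all $\kappa$ in a nonempty open subset of $\cC$, or for all $\kappa\in\cC\cap\Z^m$, then $\delta h_H=0$ identically.
\end{lemma}
\begin{proof}
By \eqref{eqn:faces}, the right hand side of \eqref{eqn:Futaki} is $\delta W_H-W_H\,\delta V/V$, which is equal to $V\,\delta(W_H/V)$. The second statement holds because both subsets are Zariski dense in $\R^m$.
\end{proof}

\begin{lemma}\label{lemma:weights}
The rational functions $w_i=d_i\,\partial_iV/V$ satisfy
$$
w_i=1-\partial_id_i\qquad\text{and}\qquad w_1+\cdots+w_m=n .
$$
On $\cC$ both $d_i$ and $w_i$ are positive.
\end{lemma}
\begin{proof}
Since $\ell_i$ vanishes on $F_i$, equation \eqref{eqn:faces} gives
$$
\partial_i(d_iV)=\partial_i(\kappa_iV+W_{v_i})=V+\int_{F_i}\ell_i\,d\mu_i=V .
$$
Dividing by $V$ we get the first identity. By Euler's formula and \eqref{eqn:translation},
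$$
\sum_id_i\,\partial_iV=\sum_i\kappa_i\,\partial_iV+\Big\langle b,\sum_i(\partial_iV)v_i\Big\rangle=nV,
$$
which is the second identity. Finally, for $\kappa\in\cC$ the point $b$ lies in the interior of $P(\kappa)$, and $\partial_iV=\mu_i(F_i)>0$.
\end{proof}

Now let $M$ be a toric manifold of complex dimension $n$, and let $\ft$ be the Lie algebra of its compact torus. We take for $v_1,\ldots,v_m$ the primitive generators of the rays of its fan, and normalize $dx$ by the lattice. Let $D_i\in H^2(M)$ be the class of the invariant divisor corresponding to $v_i$. As $\kappa$ runs through $\cC$, the class $\omega_\kappa=\sum_i\kappa_iD_i$ runs through the K\"ahler cone, and $P(\kappa)$ is its moment polytope. We have $V=\int_M\omega_\kappa^n/n!$ and $c_1(M)=\sum_iD_i$, so that
\begin{equation}\label{eqn:degree}
\delta^nV=c_1(M)^n .
\end{equation}
Up to a nonzero constant factor, $\Fut_\kappa$ is the restriction to $\ft$ of the Futaki invariant of the class $\omega_\kappa$, see \cite{Do1}. It vanishes if $\omega_\kappa$ contains a cscK metric \cite{Fu}.

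\section{Futaki rank and cohomological complexity}

Let $M$ be a toric manifold as above. A \emph{primitive collection} is a minimal set $S$ with $F_S=\emptyset$. We write $D_S=\prod_{i\in S}D_i$. Then
$$
H^\ast(M;\R)=\R[D_1,\ldots,D_m]/(I+J),
$$
where $I$ is generated by the monomials $D_S$ of the primitive collections, and $J$ by the linear forms $\sum_i\langle y,v_i\rangle D_i$ with $y\in\ft^\ast$, see \cite{CLS}. Since this ring is generated in degree two, Poincar\'e duality shows that for a homogeneous polynomial $q$
\begin{equation}\label{eqn:duality}
q(D_1,\ldots,D_m)=0\text{ in }H^\ast(M;\R)\quad\Longleftrightarrow\quad q(\partial_1,\ldots,\partial_m)V=0 .
\end{equation}

Let $u$ be a variable with $u^2=0$, and let $\gamma\in\R^m$. If we replace $D_i$ by $D_i+\gamma_iu$, then the relation $D_S$ becomes
$$
D_S+u\sum_{i\in S}\gamma_iD_{S\setminus i}.
$$
For integral $\gamma$ these twisted relations describe the cohomology of the $M$-bundle over $\CP^1$ associated with the circle generated by $\sum_i\gamma_iv_i$. Two vectors $\gamma$ with the same sum $\sum_i\gamma_iv_i$ differ by adding multiples of $u$ to the generators of the ring. This suggests the following definition.

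\begin{definition}
Let $\Gamma(M)$ be the space of all $\gamma\in\R^m$ such that
\begin{equation}\label{eqn:untwisted}
\sum_{i\in S}\gamma_iD_{S\setminus i}=0\quad\text{in }H^\ast(M;\R)
\end{equation}
for every primitive collection $S$. The \emph{toric cohomological complexity} of $M$ is $\tau(M)=n-\dim\Gamma(M)$. The \emph{Futaki rank} $f(M)$ is the dimension of the span of $\{\Fut_\kappa\mid\kappa\in\cC\}$ in $\ft^\ast$.
\end{definition}

Following \cite{MT1}, we say that $H\in\ft$ is \emph{mass linear} if $h_H$ is a linear function of $\kappa$. Let $\cL(M)\subset\ft$ be the space of mass linear elements, and put
$$
\cZ(M)=\{H\in\ft\mid\delta h_H=0\}.
$$
By Lemma~\ref{lemma:Futaki} we have $f(M)=n-\dim\cZ(M)$. The next proposition is a version of \cite[Theorems 1.14 and 1.17]{McD}.

\begin{proposition}\label{proposition:criterion}
For $\gamma\in\R^m$ and $H=\sum_i\gamma_iv_i$ the following are equivalent.
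\begin{enumerate}
\item $\gamma\in\Gamma(M)$.
\item $\sum_i\gamma_iU_i=0$.
\item $h_H=-\sum_i\gamma_i\kappa_i$.
\end{enumerate}
The map $\gamma\mapsto H$ is an isomorphism from $\Gamma(M)$ onto $\cL(M)$. Moreover $\cL(M)\subset\cZ(M)$, and hence $0\le f(M)\le\tau(M)$.
\end{proposition}
\begin{proof}
Put $G=\sum_i\gamma_iU_i=\big(\sum_i\gamma_i\kappa_i\big)V+W_H$. This expression shows (2)$\Leftrightarrow$(3). If $F_S=\emptyset$, then $\partial_SV=\partial_SW_H=0$ by \eqref{eqn:faces}, so
\begin{equation}\label{eqn:G}
\partial_SG=\sum_{i\in S}\gamma_i\,\partial_{S\setminus i}V .
\end{equation}

(2)$\Rightarrow$(1) This follows from \eqref{eqn:G} and \eqref{eqn:duality}.

(1)$\Rightarrow$(2) Let $D_i$ act on polynomials in $\kappa$ as $\partial_i$. By \eqref{eqn:G} and \eqref{eqn:duality} the ideal $I$ annihilates $G$, and by \eqref{eqn:translation} so does $J$. The ideal $I+J$ contains all monomials of degree $n+1$, and $G$ is homogeneous of degree $n+1$. Thus $G=0$.

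By (3), the map $\gamma\mapsto H$ sends $\Gamma(M)$ injectively into $\cL(M)$. Conversely, let $H\in\cL(M)$ and write $h_H=-\sum_i\gamma_i\kappa_i$. Translation by $y$ adds $\langle y,H\rangle$ to the left hand side and $\langle y,\sum_i\gamma_iv_i\rangle$ to the right hand side. So $H=\sum_i\gamma_iv_i$, and (3) holds.

It remains to show that $\delta h_H=-\sum_i\gamma_i$ is zero for $\gamma\in\Gamma(M)$. Fix a vertex $F_T$, where $|T|=n$. For $j\notin T$ apply \eqref{eqn:G} to $S=T\cup j$. Since $M$ is smooth, $\partial_{S\setminus i}V$ is $1$ if $F_{S\setminus i}$ is a vertex, and it is $0$ otherwise. Hence
$$
\gamma_j+\sum_{i\in T,\ F_{(T\setminus i)\cup j}\neq\emptyset}\gamma_i=0 .
$$
Add these equations over all $j\notin T$. Each $i\in T$ appears exactly once, because the edge $F_{T\setminus i}$ has exactly one other vertex. We obtain $\sum_{i=1}^m\gamma_i=0$.
\end{proof}

Thus $f(M)=\tau(M)$ if and only if $\cZ(M)=\cL(M)$. The following lemma holds for any labelled polytope.

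\begin{lemma}\label{lemma:linear}
If $\delta^nV\ne0$ and $\delta h_H=0$, then $h_H$ is a linear form in $\kappa$.
\end{lemma}
\begin{proof}
Applying $\delta^n$ to $W_H=h_HV$, we get $\delta^nW_H=h_H\,\delta^nV$. Here $\delta^nV$ is a nonzero constant and $\delta^nW_H$ is a linear form.
\end{proof}

Together with \eqref{eqn:degree} and Proposition~\ref{proposition:criterion} this gives the following theorem.

\begin{theorem}\label{theorem:rank=complexity}
Let $M$ be a toric manifold with $c_1(M)^n\ne0$. Then the Futaki invariant of $H\in\ft$ vanishes in every K\"ahler class if and only if $H$ is mass linear. Consequently $f(M)=\tau(M)$. \qed
\end{theorem}

We close this section with a consequence of \eqref{eqn:untwisted} which is not needed later. Two facets $F_i$ and $F_j$ are \emph{equivalent} in the sense of \cite{MT1} if and only if $D_i=D_j$, see \cite[Section 1]{McD}. McDuff and Tolman asked in \cite[Question 1.3.1]{MT2} whether a smooth polytope must have two equivalent facets if it has a mass linear function all of whose coefficients $\gamma_i$ are nonzero. The answer is affirmative.

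\begin{corollary}\label{corollary:equivalent facets}
Let $\gamma\in\Gamma(M)$, and let $S$ be a primitive collection of the smallest cardinality. If $i\in S$ and $\gamma_i\neq0$, then $D_j=D_i$ for some $j\in S\setminus i$.
\end{corollary}
\begin{proof}
The ring $H^\ast(M;\R)$ is the quotient of the symmetric algebra of $H^2(M;\R)$ by relations of polynomial degree at least $|S|$. So \eqref{eqn:untwisted} holds already in the symmetric algebra. There $D_i$ divides $D_{S\setminus i}$, and hence $D_j=\lambda D_i$ for some $j\in S\setminus i$ and $\lambda\in\R$. The classes $D_k$ of the facets which miss a given vertex form a basis of $H^2(M;\Z)$, so $D_i$ and $D_j$ are primitive. Both have positive degree with respect to a K\"ahler class. Therefore $\lambda=1$.
\end{proof}

\section{Toric manifolds with vanishing Futaki invariants}

In this section we prove the classification. By Lemma~\ref{lemma:Futaki}, the condition that $\Fut_\kappa=0$ for all $\kappa\in\cC$ means $\delta b=0$. We first need two lemmas, both of which hold for any labelled polytope.

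\begin{lemma}\label{lemma:degree}
If $\delta b=0$, then $\delta^nV\neq0$.
\end{lemma}
\begin{proof}
Since $d_i=\kappa_i+\langle b,v_i\rangle$, the assumption gives $\delta d_i=1$. The operators $\delta$ and $\partial_i$ commute, so Lemma~\ref{lemma:weights} gives
$$
\delta w_i=-\partial_i(\delta d_i)=0 .
$$
Fix $\kappa\in\cC$. For small $s$ we then have
$$
d_i(\kappa+s\one)=d_i(\kappa)+s,\qquad w_i(\kappa+s\one)=w_i(\kappa).
$$
Consider the polynomial $g(s)=V(\kappa+s\one)$. From $\partial_iV/V=w_i/d_i$ we obtain
\begin{equation}\label{eqn:ODE}
\frac{g'(s)}{g(s)}=\sum_{i=1}^m\frac{w_i(\kappa)}{d_i(\kappa)+s}
\end{equation}
for small $s$. Both sides are rational functions of $s$, so \eqref{eqn:ODE} holds identically. Multiply it by $s$ and let $s\to\infty$. The left hand side tends to $\deg g$. The right hand side tends to $\sum_iw_i(\kappa)$, which is $n$ by Lemma~\ref{lemma:weights}. Hence $\deg g=n$, and $\delta^nV=g^{(n)}(0)\ne0$.
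\end{proof}

\begin{lemma}\label{lemma:product}
Suppose that $b$ is linear in $\kappa$ and $\delta b=0$. Then there are a partition $\{1,\ldots,m\}=G_1\sqcup\cdots\sqcup G_r$ and a decomposition $\ft=\ft_1\oplus\cdots\oplus\ft_r$ such that for each $a$ the vectors $v_i$ with $i\in G_a$ span $\ft_a$, and
\begin{equation}\label{eqn:product}
\dim\ft_a=|G_a|-1,\qquad \sum_{i\in G_a}v_i=0 .
\end{equation}
In particular $P(\kappa)$ is a product of simplices.
\end{lemma}
\begin{proof}
By the assumption and Lemma~\ref{lemma:weights}, each $d_i$ is a nonzero linear form and each $w_i=1-\partial_id_i$ is a positive constant. Write
$$
V=c\,\lambda_1^{e_1}\cdots\lambda_r^{e_r},
$$
where $c$ is a constant, $e_a\geq1$, and the $\lambda_a$ are pairwise nonproportional irreducible real polynomials. Then
\begin{equation}\label{eqn:poles}
\frac{w_i}{d_i}=\frac{\partial_iV}{V}=\sum_{a=1}^re_a\frac{\partial_i\lambda_a}{\lambda_a}.
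\end{equation}
For degree reasons, $\lambda_a$ does not divide $\partial_i\lambda_a$ unless $\partial_i\lambda_a=0$. So $\lambda_a$ divides the reduced denominator of the right hand side if and only if $\kappa_i$ occurs in $\lambda_a$. The denominator of the left hand side is $d_i$. Therefore each $\kappa_i$ occurs in exactly one $\lambda_a$, and this $\lambda_a$ is proportional to $d_i$. It follows that
$$
\lambda_a=\sum_{i\in G_a}c_i\kappa_i,\qquad c_i\neq0,
$$
for a partition $G_1,\ldots,G_r$ of $\{1,\ldots,m\}$, and that $e_1+\cdots+e_r=n$. Since $d_i$ is invariant under translations, so is $\lambda_a$. This means that $\sum_{i\in G_a}c_iv_i=0$.

\textbf{We claim that $c_i$ is constant on $G_a$, and that $|G_a|=e_a+1$.}
Let $i\in G_a$. By \eqref{eqn:poles} we have $d_i=w_i\lambda_a/(e_ac_i)$, and hence
$$
w_i=1-\partial_id_i=1-\frac{w_i}{e_a}.
$$
Thus $w_i=e_a/(e_a+1)$ and $d_i=\lambda_a/((e_a+1)c_i)$. Now $\delta d_i=1$ reads
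$$
\sum_{j\in G_a}c_j=(e_a+1)\,c_i\qquad\text{for all }i\in G_a,
$$
which proves the claim.

By the claim $\sum_{i\in G_a}v_i=0$, and the span $\ft_a$ of these vectors has dimension at most $e_a$. The vectors $v_1,\ldots,v_m$ span $\ft$, and $\sum_ae_a=n$. Hence $\dim\ft_a=e_a$ and the sum of the $\ft_a$ is direct. The inequalities $\ell_i\geq0$ with $i\in G_a$ define a simplex in $\ft_a^\ast$, and $P(\kappa)$ is the product of these simplices.
\end{proof}

We now prove the main theorem.

\begin{theorem}\label{theorem:main}
Let $M$ be a toric manifold. Then the following are equivalent.
\begin{enumerate}
\item $M$ is a strong Calabi dream manifold.
\item There is a nonempty open set of K\"ahler classes each of which contains a cscK metric.
\item $(M,L)$ is K-semistable for every ample line bundle $L$.
\item The Futaki invariant vanishes on $\ft$ for all classes in a nonempty open subset of the K\"ahler cone.
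\item $f(M)=0$.
\item $\tau(M)=0$.
\item $M$ is isomorphic to $\CP^{n_1}\times\cdots\times\CP^{n_r}$ for some $n_1,\ldots,n_r$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2) is clear, (2)$\Rightarrow$(4) is Futaki's theorem \cite{Fu}, and (4)$\Rightarrow$(5) follows from Lemma~\ref{lemma:Futaki}.

(1)$\Rightarrow$(3) A polarized manifold with a cscK metric is K-semistable by \cite{Do2}.

(3)$\Rightarrow$(5) Let $\kappa\in\cC\cap\Z^m$ and let $H\in\ft$ be integral. K-semistability, applied to the product test configurations of $H$ and $-H$, gives $\Fut_\kappa(H)=0$. Hence $f(M)=0$ by Lemma~\ref{lemma:Futaki}.

(5)$\Rightarrow$(6) We have $\delta b=0$. By Lemma~\ref{lemma:degree} and \eqref{eqn:degree} we get $c_1(M)^n\ne0$. So $\tau(M)=f(M)=0$ by Theorem~\ref{theorem:rank=complexity}.

(6)$\Rightarrow$(7) By Proposition~\ref{proposition:criterion} we have $\cL(M)=\cZ(M)=\ft$, that is, $b$ is linear and $\delta b=0$. Thus Lemma~\ref{lemma:product} applies. The maximal cones of the fan are obtained by omitting one vector from each $G_a$. The remaining vectors form a basis of the lattice because $M$ is smooth, and each omitted vector is minus the sum of the others in its $G_a$. This is the fan of $\prod_a\CP^{|G_a|-1}$.

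(7)$\Rightarrow$(1) Every K\"ahler class on a product of projective spaces contains a product of multiples of Fubini--Study metrics.
\end{proof}

\begin{corollary}
Let $M$ be a toric manifold of complex dimension $n$ which is not a product of projective spaces. Then there is a nonzero homogeneous polynomial of degree $2n$ on $H^2(M;\R)$ which vanishes at the class of every cscK metric.
\end{corollary}
\begin{proof}
By Theorem~\ref{theorem:main} there is $H\in\ft$ with $\delta h_H\neq0$. The polynomial $V\,\delta W_H-W_H\,\delta V=V\Fut_\kappa(H)$ is nonzero and homogeneous of degree $2n$. It is invariant under translations of the polytope, so it depends only on $\omega_\kappa$.
\end{proof}

\section{Futaki rank and twist number of Bott manifolds}\label{section:Bott}

A \emph{generalized Bott tower} \cite{CMS} is a sequence
$$
B_k\longrightarrow B_{k-1}\longrightarrow\cdots\longrightarrow B_1\longrightarrow B_0=\{\text{a point}\}
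$$
in which $B_j=P(L_{j,0}\oplus\cdots\oplus L_{j,n_j})$ for some holomorphic line bundles $L_{j,i}$ over $B_{j-1}$. The toric manifold $B_k$ is called a \emph{generalized Bott manifold}, and a \emph{Bott manifold} if all $n_j$ are $1$. Theorem~\ref{theorem:rank=complexity} does not cover all of them. For instance, $P(\mathcal O\oplus\mathcal O(3,-4))$ over $\CP^1\times\CP^1$ has $c_1^3=0$.

We get around this by the following observation. If a rational function $R$ on $\R^m$ satisfies $\delta R=0$ and vanishes on a nonempty open subset of a hyperplane transverse to $\one$, then $R=0$. Indeed, $R$ is constant on the lines parallel to $\one$, so it vanishes on an open subset of $\R^m$.

\begin{lemma}\label{lemma:bundle}
Let $B$ be a toric manifold of positive dimension, and let $M\to B$ be the projectivization of a sum of line bundles. If $\cZ(B)=\cL(B)$, then $\cZ(M)=\cL(M)$.
\end{lemma}
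\begin{proof}
Let the fiber be $\CP^p$. There is a decomposition $\ft=\ft'\oplus\ft''$ with the following properties. The vectors $v_1,\ldots,v_{p+1}$ span $\ft'$ and have sum zero. For $j>p+1$ we have $v_j=(\alpha_j,\bar v_j)$, where the $\bar v_j\in\ft''$ generate the rays of the fan of $B$. We mark the objects attached to $B$ with a bar.

Introduce linear coordinates $t\in\R$, $y\in(\ft')^\ast$ and $\bar\kappa$ on $\R^m$ by
$$
\kappa_i=t-\langle y,v_i\rangle\quad(i\le p+1),\qquad
\kappa_j=\bar\kappa_j-\langle y,\alpha_j\rangle\quad(j>p+1).
$$
In these coordinates $\delta=\partial/\partial t+\bar\delta$. The simplex
$$
\Delta=\{\eta\in(\ft')^\ast\mid\langle\eta,v_i\rangle\ge-1\text{ for }i\le p+1\}
$$
has barycenter $0$. Put $\alpha(\eta)=(\langle\eta,\alpha_j\rangle)_j$. If $\bar\kappa\in\bar\cC$ and $t>0$ is small, then $\kappa\in\cC$ and
$$
P(\kappa)=\{(y+t\eta,z)\mid\eta\in\Delta,\ z\in\bar P(\bar\kappa+t\alpha(\eta))\}.
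$$
Hence for $H=(H',H'')$ we have
$$
h_H=\langle y,H'\rangle+
\frac{\int_\Delta\big(t\langle\eta,H'\rangle\bar V+\bar W_{H''}\big)(\bar\kappa+t\alpha(\eta))\,d\eta}
{\int_\Delta\bar V(\bar\kappa+t\alpha(\eta))\,d\eta}.
$$
Since $\int_\Delta\eta\,d\eta=0$, neither integral has a term linear in $t$. Therefore
$$
h_H=\langle y,H'\rangle+\bar h_{H''}(\bar\kappa)+t^2R,
$$
where $R$ is a rational function which is regular at the points with $t=0$ and $\bar\kappa\in\bar\cC$.

Suppose $H\in\cZ(M)$. Applying $\delta$ and putting $t=0$, we get $\bar\delta\bar h_{H''}=0$. By the assumption on $B$, the function $\bar h_{H''}$ is linear. Moreover $\delta(t^2R)=0$, and $t^2R$ vanishes on an open subset of $\{t=0\}$. So $t^2R=0$ by the observation above, and $h_H$ is linear.
\end{proof}

\begin{theorem}\label{theorem:generalized Bott}
Let $M=B_k$ be a generalized Bott manifold, and let $r_j$ be the dimension of the span of $\ch(L_{j,0}),\ldots,\ch(L_{j,n_j})$ in $H^\ast(B_{j-1};\R)$. Then
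$$
f(M)=\tau(M)=\sum_{j=1}^k(r_j-1).
$$
In particular, the Futaki rank of a Bott manifold with $B_j=P(\underline\C\oplus\xi_{j-1})$ is the number of $j$ such that $c_1(\xi_{j-1})\neq0$.
\end{theorem}
\begin{proof}
The first stage $B_1$ is a projective space, to which Theorem~\ref{theorem:rank=complexity} applies. By Lemma~\ref{lemma:bundle} and induction we get $f(M)=\tau(M)$.

We compute $\Gamma(M)$ by comparing coefficients, as in \cite{CS}. The indices $1,\ldots,m$ are partitioned into $k$ primitive collections, one for each stage, and there are no others. The divisors of the $j$-th collection have the classes $x_j+a_i$ for $0\le i\le n_j$, where $a_i=c_1(L_{j,i})$ and $x_j$ is the first Chern class of the dual of the tautological line bundle of the $j$-th stage. So the condition \eqref{eqn:untwisted} for this collection is
$$
\sum_{i=0}^{n_j}\gamma_i\prod_{l\ne i}(x_j+a_l)=0 .
$$
The subring $H^\ast(B_j;\R)$ of $H^\ast(M;\R)$ is free over $H^\ast(B_{j-1};\R)$ with basis $1,x_j,\ldots,x_j^{n_j}$. Hence this equation is equivalent to the same equation with an indeterminate $X$ in place of $x_j$. Dividing by the monic polynomial $\prod_l(X+a_l)$ and expanding in powers of $X^{-1}$, we see that it is equivalent to
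$$
\sum_{i=0}^{n_j}\gamma_ia_i^s=0\qquad\text{for all }s\ge0 ,
$$
that is, to $\sum_i\gamma_i\ch(L_{j,i})=0$. The solutions form a space of dimension $n_j+1-r_j$. Since $n=\sum_jn_j$, the formula for $\tau(M)$ follows. For the last statement, note that $1$ and $\ch(\xi_{j-1})$ are linearly dependent if and only if $c_1(\xi_{j-1})=0$.
\end{proof}

The \emph{twist number} of a Bott tower is the number of stages which are nontrivial as smooth fiber bundles. Choi and Suh \cite[Section 3]{CS} proved that it depends only on the diffeomorphism type of the Bott manifold. It now has the following meaning in K\"ahler geometry.

\begin{corollary}
The twist number of a Bott manifold $M$ is the minimum of the Futaki ranks of the Bott manifolds diffeomorphic to $M$.
\end{corollary}
\begin{proof}
A stage with $c_1(\xi_{j-1})=0$ is trivial. So by Theorem~\ref{theorem:generalized Bott} and \cite{CS}, each of these Futaki ranks is at least the twist number of $M$.

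Conversely, starting from a tower $\{B_j\}$ of $M$, we construct a Bott tower $\{B_j'\}$ and diffeomorphisms $B_j'\to B_j$ inductively. If $B_j\to B_{j-1}$ is smoothly trivial, we take $B_j'=B_{j-1}'\times\CP^1$. Otherwise we take $B_j'=P(\underline\C\oplus\xi')$, where $\xi'$ is the pull-back of $\xi_{j-1}$ to $B'_{j-1}$. It has a holomorphic structure because $B_{j-1}'$ is toric. By Theorem~\ref{theorem:generalized Bott}, the Futaki rank of the top stage is at most the twist number of $M$.
\end{proof}

The same observation can be used for a divisor which is contracted.

\begin{lemma}\label{lemma:divisor}
Let $M$ be a toric manifold with an extremal ray $\R_{\ge0}C$ of its cone of curves such that $c_1(M)\cdot C\ne0$. Suppose that the contraction of this ray is birational and that its exceptional locus is a divisor $E$. If $\cZ(E)=\cL(E)$, then $\cZ(M)=\cL(M)$.
\end{lemma}
\begin{proof}
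Let $F_e$ be the facet corresponding to $E$, and let $H\in\cZ(M)$. The hyperplane $\omega_\kappa\cdot C=0$ is transverse to $\one$ and contains a facet of the closure of $\cC$. In the relative interior of this facet, $\omega_\kappa$ is the pull-back of an ample class under the contraction. So we have $V>0$ and $\partial_eV=0$ there. On $\cC$ we have $|\partial_eW_H|\le\max_{P(\kappa)}|H|\cdot\partial_eV$ by \eqref{eqn:faces}, so $\partial_eW_H$ vanishes there too. Therefore
$$
\partial_eh_H=\frac{\partial_eW_H-h_H\,\partial_eV}{V}
$$
vanishes on an open subset of the hyperplane. Since $\delta(\partial_eh_H)=0$, we get $\partial_eh_H=0$ identically. Thus $h_H=\partial_eW_H/\partial_eV$ is the value of $H$ at the barycenter of $F_e$.

Choose $y\in\ft^\ast$ with $\langle y,v_e\rangle=1$. Then $F_e+\kappa_ey$ is the moment polytope of $E$ with support numbers $\bar\kappa_j=\kappa_j-\kappa_e\langle y,v_j\rangle$, where $j$ runs over the facets adjacent to $F_e$. Marking the objects attached to $E$ with a bar, we have
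$$
h_H(\kappa)=\bar h_{\bar H}(\bar\kappa)-\kappa_e\langle y,H\rangle,
$$
where $\bar H$ is the image of $H$ in $\ft/\R v_e$. The operator $\delta-\partial_e$ annihilates $h_H$ and $\kappa_e$, and it sends each $\bar\kappa_j$ to $1$. Hence $\bar\delta\bar h_{\bar H}=0$. By the assumption on $E$ the function $\bar h_{\bar H}$ is linear, and so is $h_H$.
\end{proof}

\begin{theorem}
If $M$ is a toric manifold of complex dimension $n\le3$, then $f(M)=\tau(M)$.
\end{theorem}
\begin{proof}
We use induction on $n$ and the description of toric extremal rays in \cite{Re}, see also \cite{Ca}. Since $c_1(M)$ is effective and nonzero, some extremal ray has positive anticanonical degree. It is generated by the class $C$ of a relation
$$
v_{i_1}+\cdots+v_{i_p}=a_1v_{j_1}+\cdots+a_qv_{j_q},
$$
where the $a_l$ are positive integers, $p+q\le n+1$, and $c_1(M)\cdot C=p-\sum_la_l>0$. If $q\ge2$, then $p\geq3$ and $n\ge4$. So there are two cases.

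\textbf{Case 1} \hspace{.5cm} $q=0$.

Then $M$ is a projective space, or the projectivization of a sum of line bundles over a toric manifold of smaller positive dimension. We apply Theorem~\ref{theorem:rank=complexity} or Lemma~\ref{lemma:bundle} respectively.

\textbf{Case 2} \hspace{.5cm} $q=1$.

Then the contraction is birational, and its exceptional locus is the divisor corresponding to $v_{j_1}$. We apply Lemma~\ref{lemma:divisor}.
\end{proof}

\section{Toric orbifolds and cone angles}\label{section:orbifolds}

Lemmas~\ref{lemma:linear}, \ref{lemma:degree} and \ref{lemma:product} make no assumption on the lengths or the rationality of the vectors $v_i$. Therefore Theorem~\ref{theorem:main} can be extended as follows.

\begin{theorem}\label{theorem:labelled}
For a labelled polytope the following are equivalent.
\begin{enumerate}
\item $\Fut_\kappa=0$ for all $\kappa$ in a nonempty open subset of $\cC$.
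\item The polytope is a product of simplices, and the vectors $v_i$ of each factor have sum zero.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2) We have $\delta b=0$ by Lemma~\ref{lemma:Futaki}. Then $\delta^nV\ne0$ by Lemma~\ref{lemma:degree}, and $b$ is linear by Lemma~\ref{lemma:linear}. Now apply Lemma~\ref{lemma:product}.

(2)$\Rightarrow$(1) Let $G$ be the set of facets of one factor. The function $\sum_{j\in G}\ell_j$ is the constant $\sum_{j\in G}\kappa_j$, so $d_i=|G|^{-1}\sum_{j\in G}\kappa_j$ for $i\in G$. Hence $\langle\delta b,v_i\rangle=\delta d_i-1=0$ for all $i$, and $\delta b=0$.
\end{proof}

A compact toric K\"ahler orbifold is described by a labelled polytope whose vectors $v_i$ lie in the lattice $N\subset\ft$ of the torus but need not be primitive, see \cite{LT,Ab}. Its Futaki invariant on $\ft$ is again given by \eqref{eqn:Futaki}.

\begin{corollary}
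A compact toric K\"ahler orbifold has vanishing Futaki invariant on $\ft$ in every K\"ahler class if and only if it is the quotient of a product of projective spaces by a finite subgroup of the torus.
\end{corollary}
\begin{proof}
Let $N'\subset N$ be the sublattice generated by the $v_i$. Condition (2) of Theorem~\ref{theorem:labelled} says that the $v_i$ define a product of projective spaces with respect to $N'$. In this case the orbifold is the quotient of this product by the finite group $N/N'$. Conversely, a quotient of a product of projective spaces by a finite subgroup of the torus has the same vectors $v_i$ as the product.
\end{proof}

Finally, let $M$ be a toric manifold and let $\beta_1,\ldots,\beta_m>0$. The \emph{logarithmic Futaki invariant} for cone angles $2\pi\beta_i$ along the invariant divisors is obtained by replacing $d\mu_i$ by $\beta_i\,d\mu_i$ in \eqref{eqn:Futaki}. In other words, it is the Futaki invariant of the moment polytope labelled by the vectors $v_i/\beta_i$.

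\begin{corollary}
The logarithmic Futaki invariant of $(M,\beta)$ vanishes in every K\"ahler class if and only if $M$ is a product of projective spaces and $\beta_i$ is constant on the divisors coming from each factor.
\end{corollary}
\begin{proof}
Suppose that the invariant vanishes. By Theorem~\ref{theorem:labelled} the polytope is a product of simplices, and $\sum_{i\in G}v_i/\beta_i=0$ for the set $G$ of facets of each factor. For $j\in G$ the vectors $v_i$ with $i\in G\setminus j$ are part of a basis of the lattice, and $v_j=-\sum_{i\in G\setminus j}(\beta_j/\beta_i)v_i$. So all the ratios $\beta_j/\beta_i$ with $i,j\in G$ are positive integers, and hence they are equal to $1$. Thus $\sum_{i\in G}v_i=0$, and $M$ is a product of projective spaces as in the proof of Theorem~\ref{theorem:main}. The converse follows directly from Theorem~\ref{theorem:labelled}.
\end{proof}

\bigskip
\end{document}
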